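# Acyclic quivers with maximal green sequences of every length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orientation of the tree $E_{10}=T_{2,3,7}$ has a maximal green sequence of every length $\ell\ge 10$, and every orientation of $T_{2,4,5}$ has one of every length $\ell\ge 9$. So an acyclic quiver can have infinitely many maximal green sequences. The result extends to every acyclic quiver containing one of these trees as a convex subquiver. In particular, a large random acyclic quiver has infinitely many maximal green sequences and satisfies the No Gap Conjecture, with probability tending to 1. We also show that a mutation class can contain infinitely many quivers with a maximal green sequence, which answers a question of Lawson and Mills.

## 1. Introduction

Maximal green sequences were introduced by Keller [Ke]. For an acyclic quiver $Q$, they correspond to the finite maximal chains
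$$0=\mathcal U_0\subsetneq \mathcal U_1\subsetneq\dots\subsetneq \mathcal U_\ell=\operatorname{rep}Q$$
in the lattice of torsion classes, and $\ell$ is the length of the sequence (see [BDP, §6], [KD, §5] and [DIJ]). A sequence of length $\ell$ expresses the refined Donaldson–Thomas invariant of $Q$ as a product of $\ell$ quantum dilogarithms.

Let $L(Q)$ be the set of lengths that occur. If $Q$ has $n$ vertices, then $\min L(Q)=n$ and $L(Q)=L(Q^{\mathrm{op}})$ [BDP]. Two basic problems go back to the work of Brüstle, Dupont and Pérotin.

**Finiteness.** Does an acyclic quiver have only finitely many maximal green sequences? If so, how long is the longest?

- Finiteness was proved in [BDP] for Dynkin and Euclidean quivers, and for acyclic quivers with at most three vertices.
- It was extended to quivers mutation equivalent to Euclidean ones [BHIT], to $m$-maximal green sequences of tame hereditary algebras [IZ], and to domestic string algebras [GS].
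- Apruzzese and Igusa [AI], extending work of Kase [Ka], showed that the maximal length in type $\widetilde A_{a,b}$ is $\binom{a+b}2+ab$.
- Kase and Nakashima [KN] settled the remaining Euclidean types, obtaining $159$ for $\widetilde E_7$ and $390$ for $\widetilde E_8$. They asked for the maximal length for an arbitrary acyclic quiver.

**The No Gap Conjecture** [BDP] states that $L(Q)$ is an interval of integers. Garver and McConville [GMc] proved it in mutation type $A$. Hermes and Igusa [HI] proved it for cluster-tilted algebras of finite type and for tame path algebras. See [GW] for a refinement of the conjecture.

We answer the finiteness question negatively, and we determine $L(Q)$ for a large class of wild quivers.

Let $T_{r,s,t}$ be the star whose three arms have $r-1$, $s-1$ and $t-1$ edges. Thus $T_{2,4,5}$ and $T_{2,3,7}$ arise from $\widetilde E_7$ and $\widetilde E_8$ by adding one vertex. A full subquiver is *convex* if it contains every oriented path between two of its vertices.

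**Theorem A.** *Let $Q$ be an acyclic quiver with $n$ vertices. Suppose that $Q$ has a convex full subquiver with underlying graph $T_{2,4,5}$ or $T_{2,3,7}$. Then*
$$L(Q)=\{n,\ n+1,\ n+2,\ \dots\}.$$
*In particular, $Q$ has infinitely many maximal green sequences, has no longest one, and satisfies the No Gap Conjecture.*

We know of no earlier example of a quiver, acyclic or not, with infinitely many maximal green sequences. The survey [KD, §4.1] states finiteness for all acyclic quivers, with a reference to work of Igusa and Zhou. Theorem A shows that this statement must be restricted. The finiteness theorem of [IZ] concerns tame quivers and is not affected.

The hypothesis of Theorem A is the typical case. Call a tree a *double broom* if it is obtained from a path by attaching any number of extra leaves to the two neighbours of its endpoints.

**Corollary B.** *The equality $L(Q)=\{n,n+1,\dots\}$ holds in the following cases.*

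1. *$Q$ is any orientation of a tree of diameter at least $8$ that is not a double broom.*
2. *With probability tending to $1$ exponentially fast in $n$, for the following random quiver on $\{1,\dots,n\}$: the numbers of arrows $i\to j$, for $i<j$, are drawn independently from a fixed distribution giving positive probability to both $0$ and $1$.*

Lawson and Mills [LM] proved that a mutation class of rank 3 contains at most six quivers with a maximal green sequence. They raised the question whether this number is finite for every mutation class.

**Corollary C.** *The mutation class of the tree $T_{2,5,5}$ contains infinitely many pairwise non-isomorphic quivers that admit a maximal green sequence.*

**Idea of the proof.** The finiteness proofs in the tame case use the fact that regular modules are periodic under the Auslander–Reiten translation $\tau$. In the wild case their $\tau$-orbits are infinite. We find a sequence $Y_1,Y_2,\dots$ in a single regular $\tau$-orbit such that any four consecutive terms form a rigid module, and any three have a perpendicular category of Dynkin type.

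The torsion class generated by $Y_{m-2},Y_{m-1},Y_m$ has only finitely many indecomposables, so it can be reached from $0$. We then add $Y_{m-3},\dots,Y_1$ one at a time. Each addition takes place inside a Dynkin category, so it needs only finitely many mutations. Since $m$ is arbitrary, the lengths are unbounded. A deformation from $m$ to $m+1$ shows that no length is skipped.

All computations are displayed in Section 4 and can be checked by hand.

## 2. Small intervals of torsion classes

### Notation and standard facts

We work with finite-dimensional complex representations of an acyclic quiver $Q$, and write $\operatorname{Ext}$ for $\operatorname{Ext}^1$. The simple, projective and injective representations at a vertex $v$ are $S_v,P_v,I_v$. The Euler form and Tits form are
$$\langle d,e\rangle=\sum_u d_ue_u-\sum_{u\to w}d_ue_w,\qquad q(d)=\langle d,d\rangle .$$
We have $\langle\underline{\dim}M,\underline{\dim}N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}(M,N)$.

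Write $\operatorname{gen}(M_1,\dots,M_r)$ for the smallest torsion class containing the $M_i$, and put $\mathcal U^\perp=\{M:\operatorname{Hom}(\mathcal U,M)=0\}$. Since $\operatorname{Ext}(N,-)$ is right exact, $\{M:\operatorname{Ext}(N,M)=0\}$ is a torsion class for every $N$.

We use the following known results. See [ASS] and [Ker] for (F1)–(F3).

**(F1)** The functor $\tau$ is left exact, the functor $\tau^{-1}$ is right exact, and
$$\operatorname{Hom}(\tau^{-1}N,M)\cong D\operatorname{Ext}(M,N)\cong\operatorname{Hom}(N,\tau M).$$
The Coxeter transformation $\Phi$, defined by $\Phi(\underline{\dim}P_u)=-\underline{\dim}I_u$, preserves the Euler form. If $M$ is indecomposable and not projective, then $\tau M$ is indecomposable, $\tau^{-1}\tau M\cong M$, and $\underline{\dim}\,\tau M=\Phi(\underline{\dim}M)$. The dual statements hold for $\tau^{-1}$.

**(F2)** The functor $\tau$ is an autoequivalence of the category of regular representations. An indecomposable that lies on a cycle of nonzero non-isomorphisms between indecomposables is regular. If $Q$ is connected and wild, no indecomposable is $\tau$-periodic [Ri].

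**(F3)** A Dynkin quiver has finitely many indecomposables. For any two of them, $\operatorname{Hom}(M,N)=0$ or $\operatorname{Ext}(M,N)=0$.

**(F4)** (Kac [Kac]) An indecomposable $M$ satisfies $q(\underline{\dim}M)\le1$. If equality holds, $M$ is determined by its dimension vector.

**(F5)** (Happel–Ringel [HR, Lemma 4.1]) If $M,N$ are indecomposable and $\operatorname{Ext}(N,M)=0$, then every nonzero map $M\to N$ is injective or surjective.

**(F6)** (Asai–Pfeifer [AP]) The *heart* of an interval $[\mathcal U,\mathcal V]$ of torsion classes is $\mathcal V\cap\mathcal U^\perp$. If $\mathcal V$ is a join of upper covers of $\mathcal U$, then the heart is a wide subcategory. Whenever the heart is wide, $[\mathcal U,\mathcal V]$ is isomorphic to the lattice of torsion classes of the heart.

### Small intervals and routes

Call an interval $[\mathcal U,\mathcal V]$ **small** if its heart has only finitely many indecomposables up to isomorphism. Subintervals of small intervals are small.

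The next lemma is the polygon argument used in [GMc] and [HI].

**Lemma 2.1.** *A small interval is finite, and the lengths of its maximal chains form an interval of integers.*

*Proof.* A torsion class $\mathcal T\in[\mathcal U,\mathcal V]$ consists of the extensions of objects of $\mathcal T\cap\mathcal U^\perp$ by objects of $\mathcal U$. It is therefore determined by the indecomposables of the heart that it contains. This proves finiteness.

For the second claim we use induction on the size of the interval, the case $\mathcal U=\mathcal V$ being trivial. For an upper cover $\mathcal T$ of $\mathcal U$ in the interval, let $L_{\mathcal T}$ be the set of lengths of the maximal chains through $\mathcal T$. By induction, each $L_{\mathcal T}$ is an interval of integers. It suffices to show that any two of these sets, $L_{\mathcal T_1}$ and $L_{\mathcal T_2}$, contain numbers differing by at most one.

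Put $\mathcal J=\mathcal T_1\vee\mathcal T_2$. By (F6), $[\mathcal U,\mathcal J]$ is the lattice of torsion classes of a wide subcategory $\mathcal W$. The top of this lattice is a join of two atoms, so $\mathcal W$ has exactly two simple objects. Moreover, $\mathcal W$ is hereditary and has finitely many indecomposables. Hence it is the representation category of a quiver of type $A_1\times A_1$ or $A_2$.

So $[\mathcal U,\mathcal J]$ is a square or a pentagon. Its two sides pass through $\mathcal T_1$ and $\mathcal T_2$, and their lengths differ by at most one. Extend both by the same maximal chain of $[\mathcal J,\mathcal V]$. ∎

A **route** is a finite chain $\Gamma$ of torsion classes from $0$ to $\operatorname{rep}Q$ in which consecutive members bound small intervals. Let $L(\Gamma)$ be the set of lengths of the maximal chains containing $\Gamma$. Call two routes **adjacent** if their union is a chain.

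**Lemma 2.2.** *If $\Gamma$ is a route, then $L(\Gamma)$ is a nonempty finite interval of integers contained in $L(Q)$. If $\Gamma$ and $\Gamma'$ are adjacent routes, then $L(\Gamma)\cap L(\Gamma')\neq\emptyset$.*

*Proof.* By Lemma 2.1, $L(\Gamma)$ is a sum of finitely many nonempty finite intervals of integers. If $\Gamma\cup\Gamma'$ is a chain, then it is a route, and $L(\Gamma\cup\Gamma')\subseteq L(\Gamma)\cap L(\Gamma')$. ∎

We need two sources of small intervals.

**Lemma 2.3.** *Let $\mathcal U\subseteq\mathcal V$ be torsion classes, and let $N_1,\dots,N_r\in\mathcal U$ satisfy $\operatorname{Ext}(N_i,\mathcal V)=0$. Suppose that $q$ is positive definite on*
$$\{e\in\mathbb R^n:\langle\underline{\dim}N_i,e\rangle=0\text{ for all }i\}.$$
*Then $[\mathcal U,\mathcal V]$ is small.*

*Proof.* An indecomposable $M$ in the heart has $\operatorname{Hom}(N_i,M)=0=\operatorname{Ext}(N_i,M)$ for all $i$. So its dimension vector lies in the displayed subspace. By (F4), $q(\underline{\dim}M)=1$ and $M$ is determined by its dimension vector. A positive definite form takes the value $1$ on only finitely many integer vectors. ∎

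**Lemma 2.4.** *Suppose that $Q-v$ is Dynkin, and let $r\ge0$.*

1. *The class $\mathcal E_r=\{M:(\tau^{-r}M)_v=0\}$ is a torsion class, and $[0,\mathcal E_r]$ is small.*
2. *If a torsion class $\mathcal U$ contains $\tau^{-r}P_v$, then $[\mathcal U,\operatorname{rep}Q]$ is small.*

*Proof.* (1) By (F1), $\mathcal E_r=\{M:\operatorname{Hom}(M,\tau^rI_v)=0\}$, which is a torsion class. At most $rn$ indecomposables are killed by $\tau^{-r}$. Every other indecomposable in $\mathcal E_r$ has the form $\tau^rN$, where $N$ is one of the finitely many indecomposable representations of $Q-v$.

(2) If $M\in\mathcal U^\perp$, then $(\tau^rM)_v\cong\operatorname{Hom}(\tau^{-r}P_v,M)=0$. Now apply the argument of (1) with $\tau$ and $\tau^{-1}$ interchanged. ∎

## 3. A criterion

**Theorem 3.1.** *Let $Q$ be an acyclic quiver with $n$ vertices, and let $v$ be a source such that $Q-v$ is Dynkin. Let $p\ge1$, and let $Y_1,Y_2,\dots$ be regular representations with $Y_{j+2}\cong\tau^pY_j$. Assume the following for all $i,j\ge1$.*

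* **(Y1)** *$\operatorname{Ext}(Y_i,Y_j)=0$ whenever $j\ge i-3$, and $\operatorname{Ext}(Y_{j+4},Y_j)\ne0$.*
* **(Y2)** *The form $q$ is positive definite on $\{e:\langle\underline{\dim}Y_k,e\rangle=0\text{ for }k=j,j+1,j+2\}$.*
* **(Y3)** *The representations $Y_1,\dots,Y_5$ and $\tau^{1-p}P_v$ vanish at $v$.*

*Then $L(Q)=\{n,n+1,\dots\}$.*

*Proof.* Put $Y_0=\tau^{1-p}P_v$. For $i=1,2,3$, (F1) and (Y3) give
$$D\operatorname{Ext}(Y_i,Y_0)\cong\operatorname{Hom}(Y_0,\tau Y_i)\cong\operatorname{Hom}(P_v,\tau^pY_i)\cong(Y_{i+2})_v=0 .$$
Together with (Y1), this shows that
$$\operatorname{Ext}(Y_i,Y_j)=0\qquad\text{for } i\ge1,\ j\ge0,\ j\ge i-3. \tag{1}$$

For $m\ge3$ and $-1\le j\le m-1$, define
$$\mathcal U(j,m)=\begin{cases}0&\text{if } j=m-1,\\ \operatorname{gen}(Y_j,Y_{j+1},\dots,Y_m)&\text{if } 0\le j\le m-2,\\ \operatorname{rep}Q&\text{if } j=-1.\end{cases}$$
These classes increase when $j$ decreases or $m$ increases.

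**Step 1. For $m\ge 3$ and $-1\le j\le m-2$, the interval $[\mathcal U(j+1,m),\ \mathcal U(j,m+1)]$ is small.**

*Case $j=m-2$.* The interval is $[0,\operatorname{gen}(Y_j,\dots,Y_{j+3})]$, and $j\ge 1$. Write $j=2i+1$ or $j=2i+2$ with $i\ge0$. The four generators are the images under $\tau^{pi}$ of four of $Y_1,\dots,Y_5$. By (Y3) they lie in $\mathcal E_{pi}$, so Lemma 2.4(1) applies.

*Case $0\le j\le m-3$.* The representations $Y_{j+1},Y_{j+2},Y_{j+3}$ belong to $\mathcal U(j+1,m)$. If $N$ is one of them, then by (1) the functor $\operatorname{Ext}(N,-)$ vanishes on the generators of $\mathcal U(j,m+1)$, and hence on that whole class. By (Y2), Lemma 2.3 applies.

*Case $j=-1$.* The class $\mathcal U(0,m)$ contains $Y_0$, so Lemma 2.4(2) applies.

**Step 2. There are arbitrarily long maximal green sequences.**

By Step 1, the chain
$$\Gamma_m:\quad 0=\mathcal U(m-1,m)\subseteq\mathcal U(m-2,m)\subseteq\dots\subseteq\mathcal U(0,m)\subseteq\operatorname{rep}Q$$
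is a route. For $1\le j\le m-3$, the functor $\operatorname{Ext}(Y_{j+4},-)$ vanishes on $\mathcal U(j+1,m)$ but not on $Y_j$, by (Y1). Hence $\mathcal U(j+1,m)\ne\mathcal U(j,m)$. Every element of $L(\Gamma_m)$ is therefore at least $m-3$.

**Step 3. The routes $\Gamma_m$ and $\Gamma_{m+1}$ are joined by a sequence of adjacent routes.**

For $-1\le j\le m-2$, consider the chain
$$\Gamma_{m,j}:\quad \mathcal U(m-1,m)\subseteq\dots\subseteq\mathcal U(j+1,m)\subseteq\mathcal U(j,m+1)\subseteq\dots\subseteq\mathcal U(-1,m+1).$$
Each of its steps lies in one of the intervals of Step 1, so it is a route.

We have $\Gamma_{m,-1}=\Gamma_m$. For $j\le m-3$, the routes $\Gamma_{m,j}$ and $\Gamma_{m,j+1}$ are adjacent, because
$$\mathcal U(j+2,m)\subseteq\mathcal U(j+1,m)\subseteq\mathcal U(j+1,m+1)\subseteq\mathcal U(j,m+1).$$
Finally, $\Gamma_{m,m-2}$ is a subchain of $\Gamma_{m+1}$, so these two routes are adjacent as well.

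**Step 4. The route $\Gamma_3$ is adjacent to a route $\Gamma_*$ with $n\in L(\Gamma_*)$.**

Let $\Gamma_*$ be the chain $0\subseteq\mathcal E_0\subseteq\operatorname{rep}Q$, where $\mathcal E_0=\operatorname{rep}(Q-v)$. Its first interval is small and has a maximal chain of length $n-1$. Since $v$ is a source, the only indecomposable in $\mathcal E_0^\perp$ is $S_v$. So the second interval is small and is a covering relation. Thus $\Gamma_*$ is a route and $n\in L(\Gamma_*)$.

By (Y3), $\mathcal U(0,3)=\operatorname{gen}(Y_0,Y_1,Y_2,Y_3)\subseteq\mathcal E_0$. Hence $\Gamma_*\cup\Gamma_3$ is a chain.

**Conclusion.** Steps 3 and 4 give an infinite sequence of routes that starts with $\Gamma_*$, includes every $\Gamma_m$, and has adjacent consecutive terms. By Lemma 2.2, the union of their sets of lengths is an interval contained in $L(Q)$. This interval contains $n=\min L(Q)$, and it is unbounded by Step 2. ∎

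## 4. The two trees

Let $Q^\circ$ be one of the two trees, with all arrows pointing towards the centre. Write a vector as
$$e=(r;\ a_1;\ b_1b_2\dots;\ c_1c_2\dots).$$
Here $r$ is the coordinate at the centre. The arms are listed in increasing order of length, and each is read outwards. We set $a_0=b_0=c_0=r$, and we set coordinates beyond the end of an arm equal to zero.

Let $v$ be the outer vertex of the $b$-arm, and choose $p$ as follows.

| tree | coordinate at $v$ | type of $Q^\circ-v$ | $p$ |
|---|---|---|---|
| $T_{2,3,7}$ | $b_2$ | $D_9$ | $5$ |
| $T_{2,4,5}$ | $b_3$ | $E_8$ | $4$ |

The Coxeter transformation $e\mapsto e'=\Phi e$ is given by
$$r'=a_1+b_1+c_1-r,\qquad z'_j=r'-z_1+z_{j+1}\quad(z=a,b,c), \tag{2}$$
where $j$ runs over the vertices of the arm $z$. Indeed, this linear map sends $\underline{\dim}P_u$ to $-\underline{\dim}I_u$ for every vertex $u$.

### 4.1. One $\tau$-orbit

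The following table lists vectors $x_k=\Phi^kx_0$ for $0\le k\le3p-2$. Each entry is obtained from the one above it by (2).

| $k$ | $x_k$ for $T_{2,3,7}$ | $\langle x_{13},x_k\rangle$ | $x_k$ for $T_{2,4,5}$ | $\langle x_{10},x_k\rangle$ |
|---|---|---|---|---|
| 0 | (2; 1; 10; 221100) | 0 | (2; 1; 110; 2100) | 0 |
| 1 | (2; 1; 11; 211000) | −1 | (2; 1; 211; 1000) | −1 |
| 2 | (2; 1; 21; 110000) | 0 | (2; 1; 110; 1111) | −1 |
| 3 | (2; 1; 10; 211111) | −1 | (1; 0; 100; 1110) | −1 |
| 4 | (2; 1; 11; 111110) | −1 | (1; 1; 000; 1100) | 0 |
| 5 | (1; 0; 10; 111100) | 0 | (1; 0; 111; 1000) | 0 |
| 6 | (1; 1; 00; 111000) | 0 | (1; 1; 110; 0000) | 0 |
| 7 | (1; 0; 11; 110000) | 0 | (1; 0; 100; 1111) | −1 |
| 8 | (1; 1; 10; 100000) | 0 | (1; 1; 000; 1110) | 0 |
| 9 | (2; 1; 11; 111111) | −1 | (1; 0; 111; 1100) | 0 |
| 10 | (1; 0; 10; 111110) | 0 | (1; 1; 110; 1000) | 1 |
| 11 | (1; 1; 00; 111100) | 0 | | |
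| 12 | (1; 0; 11; 111000) | 0 | | |
| 13 | (1; 1; 10; 110000) | 1 | | |

The definition of the Euler form gives the following four linear functionals. The last one was used to fill in the table above.

| functional | $T_{2,3,7}$ | $T_{2,4,5}$ |
|---|---|---|
| $\langle x_p,e\rangle$ | $b_1+c_4-r$ | $a_1+c_2-r$ |
| $\langle x_{2p},e\rangle$ | $b_1+c_5-r$ | $a_1+c_3-r$ |
| $\langle x_{2p-2},e\rangle$ | $a_1+b_1+c_1-2r$ | $a_1+b_2-r$ |
| $\langle x_{3p-2},e\rangle$ | $a_1+b_1+c_2-2r$ | $a_1+b_2+c_1-2r$ |

Put $x_k=\Phi^kx_0$ for all $k\in\mathbb Z$. Since $\Phi$ preserves the Euler form, the first table shows that for all $k$,
$$\langle x_{k+d},x_k\rangle=\begin{cases}0&\text{if }d\in\{1,\ 2,\ p-2,\ p,\ 2p-2,\ 3p-2\},\\-1&\text{if }d=2p.\end{cases} \tag{3}$$

The vector $x_p$ has entries $0$ and $1$, and its support is connected. Let $X_p$ be the representation of this dimension with identity maps along its support. Its endomorphism ring is $\mathbb C$ and $q(x_p)=1$, so $\operatorname{Ext}(X_p,X_p)=0$.

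Define $X_k=\tau^{k-p}X_p$. All vectors in the table are nonnegative and nonzero. By (F1), $X_k$ is therefore indecomposable of dimension $x_k$ for $0\le k\le3p-2$.

Comparing the supports of the $0$–$1$ vectors $x_p$ and $x_{2p}$ shows that $X_p$ is a proper subrepresentation of $X_{2p}=\tau^pX_p$. Auslander–Reiten sequences give a path of irreducible maps from $X_{2p}$ back to $X_p$. So $X_p$ is regular by (F2). Consequently, for every $k\in\mathbb Z$, the representation $X_k$ is regular and indecomposable, has dimension $x_k$, and has no self-extensions.

Define
$$Y_{2i+1}=X_{pi},\qquad Y_{2i+2}=X_{pi+2p-2}\qquad(i\ge0).$$
Then $Y_{j+2}=\tau^pY_j$, and
$$(Y_1,Y_2,Y_3,Y_4,Y_5)=(X_0,\ X_{2p-2},\ X_p,\ X_{3p-2},\ X_{2p}).$$

### 4.2. Verification of (Y3)

The table shows that $Y_1,\dots,Y_5$ vanish at $v$. The relevant rows are $0,8,5,13,10$ for $T_{2,3,7}$, and $0,6,4,10,8$ for $T_{2,4,5}$.

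Applying (2) a total of $p-1$ times gives, for $T_{2,3,7}$,
$$\begin{aligned}(2;1;10;211100)&\mapsto(2;1;11;111000)\mapsto(1;0;10;110000)\\&\mapsto(1;1;00;100000)\mapsto(1;0;11;000000),\end{aligned}$$
and for $T_{2,4,5}$,
$$(2;1;110;1110)\mapsto(1;0;100;1100)\mapsto(1;1;000;1000)\mapsto(1;0;111;0000).$$
In each case the last vector is $\underline{\dim}P_v$. So the first vector is $\underline{\dim}\,\tau^{1-p}P_v$, and it vanishes at $v$.

### 4.3. Verification of (Y1)

The next lemma is a case of a known property of regular bricks over wild hereditary algebras (see [Ker]). We include a proof.

**Lemma 4.1.** *For all $k$, we have $\operatorname{Hom}(X_{k+d},X_k)=0$ for $d\ge1$, and $\operatorname{Ext}(X_k,X_{k+d})=0$ for $d\ge2$.*

*Proof.* Both statements are independent of $k$, by (F2).

The table has two consecutive rows that vanish at $v$: rows $5,6$ for $T_{2,3,7}$, and rows $3,4$ for $T_{2,4,5}$. They are dimension vectors of indecomposable representations of the Dynkin quiver $Q^\circ-v$. By (3) and (F3), $\operatorname{Hom}(X_{k+1},X_k)=0$.

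Now let $d\ge2$, and assume the Hom statement for $d-1$. Then
$$D\operatorname{Ext}(X_0,X_d)\cong\operatorname{Hom}(X_d,X_1)=0 .$$
By (F5), a nonzero map $X_d\to X_0$ is injective or surjective.

If it is injective, left exactness of $\tau$ gives injections $\cdots\hookrightarrow X_{2d}\hookrightarrow X_d\hookrightarrow X_0$. If it is surjective, right exactness of $\tau^{-1}$ gives surjections $X_0\twoheadrightarrow X_{-d}\twoheadrightarrow X_{-2d}\twoheadrightarrow\cdots$. In either case the dimensions stabilize, so one of these maps is an isomorphism. Then $X_0$ is $\tau$-periodic, which contradicts (F2) because $Q^\circ$ is wild. Hence $\operatorname{Hom}(X_d,X_0)=0$. ∎

If $j\ge i+4$, then $Y_j=\tau^dY_i$ with $d\ge p+2$. So $\operatorname{Ext}(Y_i,Y_j)=0$ by Lemma 4.1. We also know that $\operatorname{Ext}(Y_i,Y_i)=0$.

Suppose that $1\le|i-j|\le3$. After applying a power of $\tau^{-p}$, we may assume that $i,j\in\{1,\dots,5\}$. Then $\{Y_i,Y_j\}=\{X_k,X_{k+d}\}$ with
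$$d\in\{2,\ p-2,\ p,\ 2p-2,\ 3p-2\}.$$
Since $d\ge2$, Lemma 4.1 gives $\operatorname{Ext}(X_k,X_{k+d})=0$. Both representations are supported on the Dynkin quiver $Q^\circ-v$, and $\langle x_{k+d},x_k\rangle=0$ by (3). So (F3) gives $\operatorname{Ext}(X_{k+d},X_k)=0$.

Finally, $Y_{j+4}=\tau^{2p}Y_j$, so (3) gives $\operatorname{Ext}(Y_{j+4},Y_j)\neq0$.

### 4.4. Verification of (Y2)

Since $\Phi$ preserves the Euler form, it suffices to treat the two triples
$$\{Y_3,Y_4,Y_5\}=\{X_p,X_{2p},X_{3p-2}\},\qquad \{Y_2,Y_3,Y_4\}=\{X_{2p-2},X_{3p-2},X_p\}.$$

For the tree $T_{2,s,t}$ we have
$$2q(e)=\sum_{j=0}^{1}(a_j-a_{j+1})^2+\sum_{j=0}^{s-1}(b_j-b_{j+1})^2+\sum_{j=0}^{t-1}(c_j-c_{j+1})^2-r^2 .$$
In each of the three sums, the differences add up to $r$.

Suppose that $c_i=c_{i+1}$ for some $i$ with $0\le i\le t-1$. The Cauchy–Schwarz inequality then gives
$$2q(e)\ge r^2\Big(\frac12+\frac1s+\frac1{t-1}-1\Big)=0,$$
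since $(s,t)$ is $(3,7)$ or $(4,5)$. Equality holds exactly when the remaining differences are constant along each arm. Thus $q$ is positive semidefinite on the hyperplane $c_i=c_{i+1}$, and its zeros there form a single line $\mathbb R\delta$.

In each triple, the difference of two of the functionals defines such a hyperplane. The third functional is nonzero on the corresponding $\delta$:

| tree | two functionals | hyperplane | $\delta$ | third functional |
|---|---|---|---|---|
| $T_{2,3,7}$ | $x_5,\ x_{10}$ | $c_4=c_5$ | (6; 3; 42; 543221) | $\langle x_{13},\delta\rangle=-1$ |
| $T_{2,3,7}$ | $x_8,\ x_{13}$ | $c_1=c_2$ | (6; 3; 42; 554321) | $\langle x_5,\delta\rangle=1$ |
| $T_{2,4,5}$ | $x_4,\ x_8$ | $c_2=c_3$ | (4; 2; 321; 3221) | $\langle x_{10},\delta\rangle=-1$ |
| $T_{2,4,5}$ | $x_6,\ x_{10}$ | $c_0=c_1$ | (4; 2; 321; 4321) | $\langle x_4,\delta\rangle=1$ |

Hence $q$ is positive definite on the common kernel of each triple of functionals. This proves (Y2).

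By Theorem 3.1, Theorem A holds for the two quivers $Q^\circ$.

## 5. Proofs of the main results

### Proof of Theorem A

**Other orientations.** Let $Q$ be any orientation of one of the two trees. The vertex $v$ is a leaf and $L(Q)=L(Q^{\mathrm{op}})$, so we may assume that $v$ is a source.

The quiver $Q$ can be obtained from $Q^\circ$ by reflections at sinks and sources different from $v$. To see this, it suffices to reverse a single arrow. Delete that arrow, and let $C$ be the component not containing $v$. If the arrow points into $C$, reflect once at each vertex of $C$, in an order in which each is a sink when its turn comes. If it points out of $C$, use sources instead. Arrows inside $C$ are reversed twice, and the chosen arrow is reversed once.

Each such reflection induces an equivalence of bounded derived categories, the derived Bernstein–Gelfand–Ponomarev reflection functor [Ha]. This equivalence commutes with the derived Auslander–Reiten translation and sends regular representations to regular representations. It sends $P_v$ to $P_v$, because the reflected vertex is not $v$.

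Conditions (Y1)–(Y3) involve only $\tau$, morphism spaces in the derived category, the Euler form, and the functor $M\mapsto M_v=\operatorname{Hom}(P_v,M)$. So they hold for the images of the $Y_j$ in $\operatorname{rep}Q$, and Theorem 3.1 applies to $Q$.

**Convex subquivers.** Now let $Q$ be acyclic, and let $E$ be a convex full subquiver of one of the two types, with vertex set $E_0$. Call a set of vertices *closed* if no arrow leaves it. For a set $S$ of vertices, let $\operatorname{rep}S$ be the torsion class of representations supported on $S$.

If $S\subseteq S'$ are closed, every $M\in\operatorname{rep}S'$ has its restriction to $S$ as a subrepresentation. So the heart of $[\operatorname{rep}S,\operatorname{rep}S']$ is $\operatorname{rep}(S'\setminus S)$. By (F6), this interval is isomorphic to the lattice of torsion classes of the full subquiver on $S'\setminus S$.

Let $A$ be the set of vertices outside $E$ that can be reached from $E$ by an oriented path. The set $A\cup E_0$ is closed, and by convexity so is $A$. Since $Q$ is acyclic, there is a chain of closed sets from $\emptyset$ to the whole vertex set in which one step is $A\subset A\cup E_0$ and every other step adds a single vertex.

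The single-vertex steps give covering relations of torsion classes. Hence $\ell+n-|E_0|\in L(Q)$ for every $\ell\in L(E)$. Since $L(E)=\{|E_0|,|E_0|+1,\dots\}$ and $\min L(Q)=n$, the theorem follows. ∎

### Proof of Corollary B

(1) Let $z_0,\dots,z_d$ be a longest path in the tree, so $d\ge8$. If no $z_i$ with $2\le i\le d-2$ has a neighbour off the path, then maximality of the path forces the tree to be a double broom.

So some such $z_i$ has a neighbour off the path, and we may assume $i\le d-i$. If $i=2$, the tree contains $T_{2,3,7}$ centred at $z_i$. If $i\ge3$, then $d-i\ge4$, and it contains $T_{2,4,5}$. A subtree is full and convex in every orientation, so Theorem A applies.

(2) Any nine consecutive vertices span a convex subquiver. Its underlying graph is $T_{2,4,5}$ with a fixed probability $\varepsilon>0$, and disjoint blocks of nine vertices are independent. So the hypothesis of Theorem A fails with probability at most $(1-\varepsilon)^{\lfloor n/9\rfloor}$. ∎

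### Proof of Corollary C

Here we regard maximal green sequences as mutation sequences of the framed quiver $\widehat Q$. This quiver has an additional frozen vertex $u'$ and an arrow $u\to u'$ for each vertex $u$ of $Q$.

Let $Q$ be an orientation of $T_{2,4,5}$. Let $Q^+$ be obtained by adding a vertex $z$ and an arrow $v\to z$, so that its underlying graph is $T_{2,5,5}$.

Let $(i_1,\dots,i_\ell)$ be a maximal green sequence of $Q$. By the direct sum theorem [GMu, Theorem 3.12], the sequence $(i_1,\dots,i_\ell,z)$ is a maximal green sequence of $Q^+$. The Rotation Lemma [BHIT, Theorem 3] implies that every quiver occurring along a maximal green sequence admits one itself. So each quiver
$$Q^+_t=\mu_{i_{t-1}}\cdots\mu_{i_1}(Q^+),\qquad 1\le t\le\ell,$$
admits a maximal green sequence.

Identifying $z$ with $v'$ makes $Q^+$ a full subquiver of $\widehat Q$. Therefore the number of arrows $i_t\to z$ in $Q^+_t$ is the $v$-coordinate of the $t$-th $c$-vector $\beta_t$ of the sequence. The $\beta_t$ are dimension vectors of pairwise non-isomorphic bricks without self-extensions [KD, §5]. They satisfy $q(\beta_t)=1$, and they are distinct by (F4).

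The form $q$ is positive definite on the hyperplane $e_v=0$, since $Q-v$ is Dynkin. So for each integer $h$, only finitely many integer vectors satisfy $e_v=h$ and $q(e)=1$. By Theorem A, $\ell$ can be arbitrarily large. The $v$-coordinates of the vectors $\beta_t$ are therefore unbounded. Hence the quivers $Q_t^+$ have unbounded arrow multiplicities and represent infinitely many isomorphism classes. ∎

## 6. What remains open

1. We have not proved the No Gap Conjecture for all acyclic quivers, nor classified those with finitely many maximal green sequences. Among wild three-armed stars, Theorem A leaves exactly five undecided: $T_{3,3,4}$, $T_{3,3,5}$, $T_{3,3,6}$, $T_{3,4,4}$ and $T_{4,4,4}$.

2. By [BDP] and Theorem A, the smallest acyclic quiver with infinitely many maximal green sequences has between four and nine vertices.

3. In type $\widetilde A$, the maximal length is attained by a linear stability condition [AI]. We do not claim that the sequences constructed here are linear. We do not know whether the maximal green sequences of a fixed acyclic quiver that come from central charges have bounded length.
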